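\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{{\bf q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hqk}{\mathcal H_{{\bf q},\kappa}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\In}{In}

\begin{document}

\title[Classification of quantum Drinfeld orbifold algebras]
{Color Lie rings, symplectic reflections,\\ and the classification of\\ quantum Drinfeld orbifold algebras}
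\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify quantum Drinfeld orbifold algebras, for all finite groups and all quantum scalars, in terms of color Lie rings. After a translation of its generators, each one is a deformation of a canonically associated color enveloping algebra, and the deformation parameters obey only linear equations. Such an algebra satisfies a polynomial identity exactly when the quantum scalars are roots of unity and its color part is zero. For the trivial group we also find all simple brackets that are not color Lie brackets. They are a deformation of $\mathfrak{sl}_2$, a one-parameter family in each dimension $n\geq3$ not divisible by $6$, and exceptional brackets in dimensions $4$ and $5$ at fifth roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

We determine the Lie structure behind an arbitrary quantum Drinfeld orbifold algebra. Let a finite group $G$ act by graded automorphisms on a quantum symmetric algebra $S_\q(V)$ with generators $v_1,\dots,v_n$. A quantum Drinfeld orbifold algebra~\cite{Shroff} is an algebra
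\[
\Hqk=(T(V)\rtimes G)/\big(v_iv_j-q_{ij}v_jv_i-\kappa(v_i,v_j):i<j\big),
\qquad \kappa(v_i,v_j)\in(\K\oplus V)\ot\K G,
\]
that has the PBW property, that is, whose associated graded algebra is $S_\q(V)\rtimes G$. Among these algebras are
\begin{itemize}
\item the enveloping algebras of Lie algebras and their color analogs,
\item the symplectic reflection algebras~\cite{EG} and quantum Drinfeld Hecke algebras~\cite{LS}, and
\item the quantum Weyl algebra and the Askey--Wilson algebras.
\end{itemize}

Fryer, Kanstrup, Kirkman, Shepler, and Witherspoon~\cite{FKKSW}, extending~\cite{ShW}, treated diagonal $G$ and linear $\kappa$. They showed that $\Hqk$ is the enveloping algebra of a color Lie ring when $\kappa$ satisfies a \emph{strong vanishing condition}. Many examples fail that condition, and one would like to know what else can occur.

The PBW property amounts to a system of quadratic equations on $\kappa$~\cite{Berger,DOA,Shroff}, which has been solved in special cases. For trivial $G$, Bavula~\cite{Bavula} lists the solutions with three generators, and Fish and Jordan~\cite{FJ} treat constant $\kappa$. For trivial $\q$, the constant solutions come from symplectic reflections~\cite{Drinfeld,EG}, linear solutions are constructed in~\cite{HOT}, and Foster-Greenwood and Kriloff~\cite{FGK} treat the permutation action of the symmetric group. Matviichuk, Pym, and Schedler~\cite{MPS} study the related problem of homogeneous deformations of $S_\q(V)$ for generic $\q$.

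Here we place no condition on $n$, $\q$, or $G$. In Section~\ref{sec:qdoa} we single out two kinds of parameter functions. The \emph{color} parameters satisfy the strong vanishing condition. The \emph{reflection} parameters form an explicit vector space and generalize the parameters of symplectic reflection algebras. In Sections~\ref{sec:twisted} and~\ref{sec:main} we prove the following result, stated precisely as Theorem~\ref{thm:main}.

\medskip\noindent
{\bf Theorem A.} {\em Up to translations $v_i\mapsto v_i+f_i$ with $f_i\in\K G$, the parameter functions with the PBW property are exactly the sums
\[
\kappa=\kappa_{\rm col}+\kappa_{\rm ref}+Q(\kappa_{\rm ref}).
\]
Here $\kappa_{\rm col}$ defines a color enveloping algebra, $\kappa_{\rm ref}$ is a reflection parameter satisfying a homogeneous linear system determined by $\kappa_{\rm col}$, and $Q$ is a fixed quadratic map whose values are constant parameter functions. When $\kappa_{\rm col}=0$, every reflection parameter occurs.}
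\medskip

So the only nonlinear condition left is the color Jacobi identity. We call $\kappa_{\rm col}$ the \emph{color part} of $\Hqk$. A symplectic reflection algebra is finite over its center exactly when its parameter $t$ is zero~\cite{BrG,EG}. In Section~\ref{sec:PI} we show that the color part plays the role of $t$ in general. This also settles, in characteristic zero and for any number of generators, the PI problem for Bavula's bi-quadratic algebras, studied for three generators in~\cite{GG}.

\medskip\noindent
{\bf Theorem B.} {\em A quantum Drinfeld orbifold algebra satisfies a polynomial identity if and only if all $q_{ij}$ are roots of unity and its color part is zero. In that case it is finite over its center, and $\gr Z(\Hqk)=Z(S_\q(V)\rtimes G)$.}
\medskip

In Section~\ref{sec:simple} we take $G$ trivial and regard the linear part of $\kappa_{\rm col}+\kappa_{\rm ref}$ as a bracket on $V$. Theorem~\ref{thm:simple} lists the simple brackets that Lie theory does not account for.

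\medskip\noindent
{\bf Theorem C.} {\em A simple bracket that is not a color Lie bracket is a deformation of $\mathfrak{sl}_2$, a member of a one-parameter cyclic family of dimension $n\ge3$ with $6\nmid n$, or an exceptional bracket of dimension $4$ or $5$ at a fifth root of unity.}
\medskip

The cyclic family of dimension $3$ gives the Askey--Wilson algebras. We have not found the higher cyclic families in the literature.

\medskip\noindent
{\bf Example.} Fix $a\ne0,1$. The cyclic bracket of dimension $7$ gives the algebra with generators $v_i$, $i\in\Z/7\Z$, and relations
\[
v_iv_{i+1}=a\,v_{i+1}v_i,\qquad
v_iv_{i+2}-a^2v_{i+2}v_i=v_{i+1},\qquad
v_iv_{i+3}-a\,v_{i+3}v_i=\frac1{a-a^2}.
\]
It has the PBW property, and the constant, which comes from $Q$, cannot be changed. It is finite over its center exactly when $a$ is a root of unity.
\medskip

Throughout, $\K$ is algebraically closed, and it has characteristic $0$ unless we say otherwise. We assume $n\geq2$. In algebras generated by exterior variables, derivations and commutators are taken in the graded sense.

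\section{Quantum Drinfeld orbifold algebras and curved differentials}\label{sec:qdoa}

In this section we restate the PBW conditions in the Koszul dual algebra and define the two kinds of parameters.

\subsection*{PBW conditions}
Fix nonzero scalars $q_{ij}$ with $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$, so that $v_iv_j=q_{ij}v_jv_i$ in $S_\q(V)$. Put $v_0=1$ and write
\[
\kappa(v_i,v_j)=\sum_{r=0}^n v_r\,\kappa_{ij}^r,\qquad \kappa_{ij}^r\in\K G,
\]
with the convention $\kappa(v_j,v_i)=-q_{ji}\kappa(v_i,v_j)$. Let $\Lambda_\q$ be generated by the dual basis $\xi_1,\dots,\xi_n$, in degree one, with relations $\xi_i^2=0$ and $\xi_i\xi_j=-q_{ij}\xi_j\xi_i$. Set $E=\Lambda_\q\rtimes G$. Derivations of $E$ are required to vanish on $\K G$, and an element of $E$ is \emph{invariant} if it commutes with $G$. We encode $\kappa$ by
\begin{equation}\label{eq:dual}
d(\xi_r)=\sum_{i<j}\kappa_{ij}^r\,\xi_j\xi_i\quad(1\le r\le n),\qquad
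\theta=-\sum_{i<j}\kappa_{ij}^0\,\xi_j\xi_i .
\end{equation}
A \emph{curved differential} is a pair $(d,\theta)$, with $d$ a derivation of degree one and $\theta$ an invariant element of degree two, such that
\[
d^2=[\theta,-]\qquad\text{and}\qquad d\theta=0 .
\]

\begin{prop}\label{prop:PBW}
The algebra $\Hqk$ has the PBW property if and only if~\eqref{eq:dual} defines a curved differential on $E$.
\end{prop}

\begin{proof}
This is the dual form \cite[Chapter~5]{PP} of the theorem of Braverman and Gaitsgory~\cite{BG}, which holds over $\K G$ by~\cite{EG,SW}. Let $U=V\ot\K G$, let $M\subset U\ot_{\K G}U$ be the bimodule of quadratic relations, and let $M'=(M\ot_{\K G}U)\cap(U\ot_{\K G}M)$. Let $\alpha,\beta$ be the linear and constant parts of $\kappa$, viewed as maps on $M$, and put $\varphi=\alpha\ot1-1\ot\alpha$ on $M'$. That theorem says that the PBW property holds exactly when $\alpha$ and $\beta$ are bimodule maps and
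\[
\varphi(M')\subset M,\qquad \alpha\varphi=1\ot\beta-\beta\ot1,\qquad\beta\varphi=0 .
\]
The right $\K G$-duals of $U,M,M'$ are $E^1,E^2,E^3$, with $\xi_j\xi_i$ dual to $v_iv_j-q_{ij}v_jv_i$. After transposition, the three conditions say that $d$ respects the relations of $\Lambda_\q$, that $d^2=[\theta,-]$, and that $d\theta=0$.
\end{proof}

If $f=\sum f_i\xi_i\in E^1$ is invariant, the change of generators $v_i\mapsto v_i+f_i$ replaces $(d,\theta)$ by its \emph{translate}
\[
\big(d+[f,-],\ \theta+df+f^2\big).
\]
Translation by $f$ preserves curved differentials, and translation by $-f$ undoes it.

\subsection*{Color parameters}
Define $\sigma_i\in GL(V)$ by $\sigma_i(v_l)=q_{il}v_l$, and put $\sigma_0=1$. A \emph{color space} is the span of all the $v_i$, $i\ge1$, with a given $\sigma_i$. A vector is \emph{homogeneous} if it lies in a color space. The group $A$ generated by the $\sigma_i$ acts by scalars on each color space. It carries the nondegenerate alternating bicharacter $\epsilon$ with $\epsilon(\sigma_i,\sigma_j)=q_{ij}$.

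\begin{definition}
A term $v_rg$ of $\kappa(v_i,v_j)$, or the corresponding term $g\xi_j\xi_i$ in~\eqref{eq:dual}, is a \emph{color term} if $g$ acts on $V$ as $\sigma_i\sigma_j\sigma_r^{-1}$. A term $g\xi_i$ of an element of $E^1$ is a color term if $g$ acts as $\sigma_i$. A \emph{color differential} is a curved differential $(d_0,\theta_0)$ all of whose terms are color terms. The algebra that it defines is a \emph{color enveloping algebra}.
\end{definition}

The condition on the terms is the strong vanishing condition of~\cite{FKKSW}. If $G\subset GL(V)$, only elements of the diagonal normal subgroup $G_0=G\cap A$ occur in a color differential, and $\theta_0$ is central. By \cite[Theorem~5.2]{FKKSW}, $d_0$ then makes $V\ot\K G_0$ a Yetter--Drinfeld color Lie ring. The color enveloping algebra is its universal enveloping algebra, twisted by the $2$-cocycle $\theta_0$ and extended from $G_0$ to $G$.

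\subsection*{Reflection parameters}

\begin{definition}\label{def:refl}
A \emph{reflection derivation} of $E$ is a derivation $\delta$ of degree one, with no color terms, such that
\[
\delta(\xi_r)\,\xi_l=q_{rl}\,\xi_l\,\delta(\xi_r)\ \text{ for all }r,l,\qquad\text{and}\qquad\delta(\Lambda_\q^{n-1})=0 .
\]
A \emph{reflection constant} is a central element $c\in E^2$ with no color terms.
\end{definition}

All these conditions are linear. For diagonal actions they can be checked term by term.

\begin{ex}\label{ex:diag}
Let $G$ act on $v_i$ by a character $\chi_i$, and put $\chi_0=1$. Define the \emph{twist} of a term $v_rg$ of $\kappa(v_i,v_j)$ to be the diagonal matrix $s=g\sigma_r\sigma_i^{-1}\sigma_j^{-1}$. Write $s(l)$ for its eigenvalue on $v_l$, with $s(0)=1$. Invariance means that $\chi_i\chi_j=\chi_r$ for each term, and it implies $s(i)s(j)=s(r)$.

The first condition on $\delta$, like the centrality of $c$, says that $s(l)=1$ for $l\ne i,j$. Such a term with $r=j$ has twist $g\sigma_i^{-1}$, which moves only $v_j$. For fixed $i$, these terms contribute independent elements $g\xi_1\cdots\xi_n$ to $\delta(\prod_{l\neq i}\xi_l)$, and no other terms contribute. So the second condition says that $r\ne i,j$.

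The first condition also makes $\delta$ respect the relations of $\Lambda_\q$. Hence the reflection derivations and constants are the arbitrary linear combinations of invariant terms for which $r\neq i,j$ and
\[
s(i)=s(j)^{-1}\ne1,\qquad s(l)=1\ \text{ for }l\ne i,j .
\]
\end{ex}

\section{Symplectic reflections over twisted group algebras}\label{sec:twisted}

We now solve the PBW equations when $\q$ is trivial but the group algebra is twisted by a $2$-cocycle. The general case will be reduced to this one.

Let $Y$ be a vector space of dimension $n$, let $X=Y^*$, and let $\Lambda$ be the exterior algebra of $X$. Let $\Gamma\subset GL(Y)$ be finite, and let $R=\bigoplus_\gamma\K u_\gamma$ be a twisted group algebra of $\Gamma$, with $u_1=1$. In this section $\K$ may have any characteristic not dividing $2|\Gamma|$. Put $\cE=R\ot\Lambda$, with $u_\gamma\eta=(\gamma\eta)u_\gamma$ for $\eta\in X$. Invariant elements, derivations, and curved differentials are defined as before, with $R$ in place of $\K G$.

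\subsection*{Rank}
Write $X=X^\gamma\oplus N_\gamma$ with $N_\gamma=(\gamma-1)X$. The \emph{rank} of $\gamma$ is $\dim N_\gamma$. Let $\omega_\gamma$ span the top exterior power of $N_\gamma$. In this section the letters $s,s'$ denote elements of rank two.

We expand elements as $x=\sum u_\gamma x_\gamma$, and derivations as $D(\eta)=\sum u_\gamma D_\gamma(\eta)$ for $\eta\in X$. They \emph{have rank} $r$ if only group elements of rank $r$ occur. Conjugating by $u_\gamma$ shows that $D_\gamma$ commutes with $\gamma$, and that $\gamma$ fixes $x_\gamma$ when $x$ is invariant. For $\beta\in\Lambda$ and $\eta\in X$,
\begin{equation}\label{eq:comm}
[u_\gamma\beta,\eta]=u_\gamma\,\beta\wedge(\eta-\gamma^{-1}\eta).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $N_\gamma\cap N_{\gamma'}=0$, then $N_{\gamma\gamma'}=N_\gamma\oplus N_{\gamma'}$.
\item[(b)] We have $[x,X]=0$ if and only if $x_\gamma\in\omega_\gamma\Lambda$ for all $\gamma$.
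\item[(c)] For a homogeneous derivation $D$, we have $D_\gamma(\eta)=\beta\wedge(\eta-\gamma^{-1}\eta)+\psi(\eta)$ for some $\beta\in\Lambda$ and some linear map $\psi:X\to\omega_\gamma\Lambda$ vanishing on $N_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\gamma\gamma'\eta=\eta$, then $\gamma'\eta-\eta=\gamma^{-1}\eta-\eta$ lies in $N_\gamma\cap N_{\gamma'}$. So in (a), $X^{\gamma\gamma'}=X^\gamma\cap X^{\gamma'}$. By Maschke's theorem this space is a complement to $N_\gamma+N_{\gamma'}$, which contains $N_{\gamma\gamma'}$. This proves (a). Part (b) follows from~\eqref{eq:comm}.

Applying $D$ to $\eta^2=0$ gives $D_\gamma(\eta)\wedge(\eta-\gamma^{-1}\eta)=0$. So $D_\gamma$ is a cocycle in the Koszul complex of polynomial maps $X\to\Lambda$, with differential given by multiplication by $\eta-\gamma^{-1}\eta$. In an eigenbasis this complex is a tensor product of complexes in one variable, and its cohomology is $\K[X/N_\gamma]\ot\omega_\gamma\Lambda$. This gives (c).
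\end{proof}

\subsection*{A normal form}
Call a derivation $\delta$ of $\cE$ a \emph{reflection derivation} if
\[
\delta(\eta)=\sum_s\eta(z_s)\,u_s\omega_s\qquad\text{for some }z_s\in Y^s .
\]
Call an invariant element of the span of the $u_s\omega_s$ a \emph{reflection constant}. Any $s$ occurring in either one fixes $\omega_s$, so it has determinant one. In other words, it is a symplectic reflection. The contraction $\iota_{z_s}$ kills $N_s$, and $u_s\omega_s$ commutes with $\Lambda$. Hence
\begin{equation}\label{eq:delta}
\delta(\beta)=\sum_su_s\,\iota_{z_s}(\omega_s\wedge\beta)\qquad\text{for }\beta\in\Lambda .
\end{equation}

\begin{lemma}\label{lem:normal}
Each derivation $d$ of degree one is uniquely a sum $d_0+\delta+[f,-]$, where $d_0$ is a derivation of rank $0$, $\delta$ is a reflection derivation, and $f\in\cE^1$ is invariant with no part of rank $0$.

Moreover, $d$ is a reflection derivation if and only if $d_0=0$, $[d(X),X]=0$, and $d(\Lambda^{n-1})=0$. The reflection constants are the central elements of $\cE^2$ with no part of rank $0$.
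\end{lemma}

\begin{proof}
For $\gamma\ne1$, apply Lemma~\ref{lem:basic}(c) to $d_\gamma$ and average over $\langle\gamma\rangle$. We get
\[
d_\gamma(\eta)=f_\gamma\wedge(\eta-\gamma^{-1}\eta)+\psi(\eta),
\]
where $f_\gamma\in X^\gamma$ and $\psi$ takes values in the $\gamma$-fixed part of $\Lambda^2\cap\omega_\gamma\Lambda$. That part is zero unless $\gamma$ has rank two. The two summands lie in $X^\gamma\wedge N_\gamma$ and $\Lambda^2N_\gamma$, so they are unique, and so is $f_\gamma$. By uniqueness, the resulting decomposition of $d$ is preserved by conjugation by each basis element of $R$. This proves the first claim.

A reflection derivation has the three listed properties by~\eqref{eq:delta}. Conversely, suppose that $[f,-]$ has them. Then $f_\gamma\wedge N_\gamma\subset\omega_\gamma\Lambda$, so $f_\gamma=0$ unless $\gamma$ has rank one. If $f_\gamma\neq0$ in rank one, extend it to an eigenbasis of $\gamma$, and let $\beta$ be the product of the other basis vectors. Then $[f,\beta]_\gamma=f_\gamma\wedge(\beta-\gamma^{-1}\beta)\ne0$, a contradiction. The last claim follows from Lemma~\ref{lem:basic}(b) and the first paragraph.
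\end{proof}

\subsection*{Vanishing of the obstructions}
Fix a reflection derivation $\delta$. For untwisted group algebras, the next lemma is a form of the vanishing of Gerstenhaber brackets proved in~\cite{SWLie}. Constants of rank $4$ appear as $5$-cycles in~\cite{FGK}.

\begin{lemma}\label{lem:Q}
Each $\delta(u_s\omega_s)$ has rank $4$. There is a unique $Q=Q(\delta)\in\cE^2$ of rank $4$ with $\delta^2=[Q,-]$. It is invariant, it depends quadratically on $\delta$, and $Q_\gamma\in\Lambda^2N_\gamma$.
\end{lemma}

\begin{proof}
We have $\delta(u_s\omega_s)=\sum_{s'}u_su_{s'}\,\iota_{z_{s'}}(\omega_{s'}\wedge\omega_s)$. A summand is zero unless $N_s\cap N_{s'}=0$, and then $N_{ss'}=N_s\oplus N_{s'}$. So these elements and the derivation $\delta^2$ have rank $4$, and $(\delta^2)_\gamma$ takes values in $\Lambda^3N_\gamma$.

In Lemma~\ref{lem:basic}(c) we now have $\psi=0$ for reasons of degree, so $(\delta^2)_\gamma(\eta)=Q_\gamma\wedge(\eta-\gamma^{-1}\eta)$ for some $Q_\gamma\in\Lambda^2$. No nonzero $2$-form is killed by all of $N_\gamma$. Hence $Q_\gamma$ is unique, and its components in $X^\gamma\wedge N_\gamma$ and $\Lambda^2X^\gamma$ vanish. Uniqueness gives the remaining claims.
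\end{proof}

The main point is that the second obstruction, which is cubic in $\delta$, vanishes as well.

\begin{prop}\label{prop:cubic}
For every reflection derivation, $\delta(Q(\delta))=0$.
\end{prop}

\begin{proof}
Put $J=\delta(Q)$. Then $[J,-]=[\delta,\delta^2]=0$. By Lemma~\ref{lem:basic}(b), $J_h\in\Lambda^3\cap\omega_h\Lambda$ for all $h\in\Gamma$, so only elements of rank at most $3$ occur in $J$.

\subsubsection*{Reduction to dimension four}
We have $J=\sum_{\gamma,s}u_\gamma u_s\,\iota_{z_s}(\omega_s\wedge Q_\gamma)$. Suppose that $\gamma$ has rank $4$ and that $h=\gamma s$ has rank at most $3$. Then $N_\gamma\subset N_h+N_s$. Equality holds, by Lemma~\ref{lem:basic}(a) if $N_h\cap N_s=0$, and by dimension otherwise. Thus $N_s\subset N_\gamma$.

For a $4$-dimensional subspace $M\subset X$, let $\delta_M$ and $Q_M$ retain only the terms with $N_s\subset M$ and $N_\gamma=M$, respectively. We have shown that $J$ is the part of rank at most $3$ of $\sum_M\delta_M(Q_M)$. The elements $s$ occurring in $\delta_M$ generate a group that acts trivially on $X/M$, and hence embeds in $SL(M)$. For this group acting on $M$, the map $\delta_M$ is a reflection derivation, and $Q(\delta_M)=Q_M$ by the proof of Lemma~\ref{lem:Q}. So we may assume that $n=4$ and $\Gamma\subset SL(X)$.

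\subsubsection*{A trace identity}
Let $\tau(x)\in\Lambda^4$ be the top-degree part of $x_1$. As $\Gamma\subset SL(X)$, the map $\tau$ kills commutators. Also $\tau\delta=0$, by~\eqref{eq:delta}.

Suppose that $J_h\ne0$. Since $J_h\wedge N_h=0$, there is some $\eta\in X^h$ with $J_h\wedge\eta\ne0$. Let $\Gamma'$ be the stabilizer of $\eta$. For $s\notin\Gamma'$, the vector $\eta-s^{-1}\eta\in N_s$ is nonzero, so we can choose $a_s\in N_s$ with
\[
a_s\wedge(\eta-s^{-1}\eta)=-\eta(z_s)\,\omega_s .
\]
Put $a=\sum_{s\notin\Gamma'}u_sa_s$. The displayed equations say that $\delta\eta+[a,\eta]$ is supported on $\Gamma'$. After averaging over $\Gamma'$, we may therefore assume that $a$ commutes with $u_\gamma$ for all $\gamma\in\Gamma'$. Set
\[
D=\delta+[a,-],\qquad F=Q+\delta a+a^2 .
\]
The operator $D$ obeys the Leibniz rule, kills $u_h$, and satisfies $\tau D=0$. Using $\delta^2a=[Q,a]$, we find
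\[
DF=J,\qquad D\eta=\sum_{s\in\Gamma'}\eta(z_s)\,u_s\omega_s .
\]
Applying $\tau D$ to $F\eta u_h^{-1}$ now gives
\begin{equation}\label{eq:trace}
J_h\wedge\eta=\tau(J\eta u_h^{-1})=-\tau\big(F\,(D\eta)\,u_h^{-1}\big).
\end{equation}

Only the $F_\gamma$ with $\gamma\in\Gamma'$ contribute to the right side. We claim that $F_\gamma\in\Lambda^2N_\gamma$ for these $\gamma$. The space $N'=\sum_{\gamma\in\Gamma'}N_\gamma$ is stable under $\Gamma'$ and does not contain $\eta$. Granting the claim, the right side of~\eqref{eq:trace} lies in $\Lambda^4N'=0$, which is a contradiction.

\subsubsection*{Proof of the claim}
Let $\gamma\in\Gamma'$. Then $\gamma$ fixes $F_\gamma$, and $Q_\gamma=0$ because $\gamma$ has rank at most $3$. So $u_\gamma F_\gamma$ is the sum, over the factorizations $\gamma=ss'$ with $s,s'\notin\Gamma'$, of the terms
\[
u_su_{s'}\big(a_s(z_{s'})\,\omega_{s'}+(s'^{-1}a_s)\wedge a_{s'}\big).
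\]
If $\gamma=1$, then $a_s(z_{s^{-1}})=0$. The terms for $s$ and $s^{-1}$ are then negatives of each other, because $u_su_{s^{-1}}=u_{s^{-1}}u_s$ and $s$ acts trivially on $\Lambda^2N_s$. So $F_1=0$.

If $\gamma\ne1$, then $\gamma$ has rank at least $2$, since $\det\gamma=1$. The form in parentheses lies in $\Lambda^2L$, where $L=N_s+N_{s'}$. The space $L$ contains $N_\gamma$, and $\dim L\le3$ by Lemma~\ref{lem:basic}(a). Hence $\dim L^\gamma\le1$ and $(\Lambda^2L)^\gamma\subset\Lambda^2N_\gamma$. Averaging each term over $\langle\gamma\rangle$ proves the claim.
\end{proof}

\begin{thm}\label{thm:twisted}
Let $d_0$ be a derivation of degree one and rank $0$, let $\delta$ be a reflection derivation, and let $\theta\in\cE^2$ be invariant, with part $\theta_0$ of rank $0$. Then $(d_0+\delta,\theta)$ is a curved differential if and only if $(d_0,\theta_0)$ is a curved differential, $\theta=\theta_0+c+Q(\delta)$ for a reflection constant $c$, and
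\begin{equation}\label{eq:linear}
[d_0,\delta]=0,\qquad d_0c+\delta\theta_0=0 .
\end{equation}
\end{thm}

\begin{proof}
Let $d=d_0+\delta$. The three summands of $d^2=d_0^2+[d_0,\delta]+\delta^2$ have ranks $0$, $2$, and $4$. Suppose that $d^2=[\theta,-]$. In rank $0$ this says that $d_0^2=0$. In rank $4$ it says that the corresponding part of $\theta$ is $Q(\delta)$. In ranks other than $0,2,4$, it says that $\theta_\gamma$ is a $\gamma$-fixed element of $\Lambda^2\cap\omega_\gamma\Lambda$, which is zero.

Now consider rank $2$. As $d_0$ commutes with $s$, it maps $N_s$ into $N_s\wedge X$, so $d_0\omega_s\in\omega_s\Lambda$. Hence $[d_0,\delta]_s$ takes values in $\omega_s\Lambda$, and so $\theta_s\wedge N_s\subset\omega_s\Lambda$. Being fixed by $s$, the form $\theta_s$ lies in $\K\omega_s\oplus\Lambda^2X^s$. It follows that $\theta_s\in\K\omega_s$, and then $[d_0,\delta]=0$.

Thus $d^2=[\theta,-]$ if and only if $d_0^2=0$, $[d_0,\delta]=0$, and $\theta=\theta_0+c+Q(\delta)$. In that case Proposition~\ref{prop:cubic} gives
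\[
d\theta=d_0\theta_0+(d_0c+\delta\theta_0)+(\delta c+d_0Q).
\]
The summands have ranks $0$, $2$, and $4$. The last one is zero by Lemma~\ref{lem:basic}(b), since $[d\theta,-]=[d,d^2]=0$. The theorem follows.
\end{proof}

The pair $(d_0,\theta_0)$ is a $\Gamma$-invariant Lie bracket $[\ ,\ ]_0$ on $Y$ together with an invariant $2$-cocycle $\varpi$. The relations that correspond to $(d,\theta)$ as in~\eqref{eq:dual} have the form
\begin{equation}\label{eq:rel}
xy-yx=[x,y]_0+\varpi(x,y)+\sum_s\omega_s(x,y)\,z_su_s+\sum_{\gamma\ne1}\beta_\gamma(x,y)\,u_\gamma
\qquad(x,y\in Y),
\end{equation}
where the $2$-forms $\beta_\gamma$ come from $c+Q(\delta)$.

\section{Quantum Drinfeld orbifold algebras as deformations of color enveloping algebras}\label{sec:main}

We return to arbitrary $\q$ and $G$.

\subsection*{Removing the quantum scalars}
The next result uses Scheunert's cocycle twist~\cite{Scheunert}; compare~\cite{BBJM} for braided Cherednik algebras. Since $G$ may permute the color spaces, we twist by a matrix algebra on which these permutations become inner.

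\begin{prop}\label{prop:twist}
Suppose that all $q_{ij}$ are roots of unity, and allow any characteristic not dividing $2|G|$. There are a matrix algebra $W$ and finitely many algebras $\cE_e=R_e\ot\Lambda$ as in Section~\ref{sec:twisted} with the following properties.
\begin{itemize}
\item[(a)] $E\ot W\cong\prod_e\Mat_{m_e}(\cE_e)$. Invariant elements and derivations of $E$ correspond bijectively to tuples of invariant elements and derivations of the $\cE_e$, compatibly with products, composition, and evaluation.
\item[(b)] The sum of the color terms corresponds to the parts of rank $0$. Reflection derivations and constants correspond to tuples of reflection derivations and constants.
\item[(c)] If a curved differential defines $\Hqk$, then $\Hqk\ot W\cong\prod_e\Mat_{m_e}(\cH_e)$ as filtered algebras, where $\cH_e$ is defined over $R_e$ by the corresponding curved differential on $\cE_e$.
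\end{itemize}
\end{prop}

\begin{proof}
The homogeneous vectors are exactly the normal elements of $S_\q(V)$ of degree one. Indeed, suppose that $v\neq0$ and $v_lv=vv'$ with $v,v'\in V$. Comparing largest and smallest monomials gives $v'\in\K v_l$, so $q_{li}$ is constant on the support of $v$. Hence $G$ permutes the color spaces, normalizes $A$, and preserves $\epsilon$.

The group $A$ is finite, of order invertible in $\K$. Let $W=\bigoplus_{\sigma\in A}\K w_\sigma$ be a twisted group algebra with $w_{\sigma'}w_\sigma=\epsilon(\sigma,\sigma')w_\sigma w_{\sigma'}$. It is a matrix algebra because $\epsilon$ is nondegenerate. A class in $H^2(A,\K^*)$ is determined by its commutator bicharacter, so the action of $g\in G$ on $A$ lifts to an automorphism of $W$. By the Skolem--Noether theorem, there is then a unit $m\in W$ with
\[
mw_\sigma m^{-1}\in\K^*w_{g\sigma g^{-1}}\qquad\text{for all }\sigma\in A .
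\]
It is unique up to multiplication by a scalar and by some $w_\sigma$. Modulo scalars, these elements $g\ot m$ form an extension $\widetilde\Gamma$ of $G$ by $A$. The algebra $\widetilde R=\K G\ot W$ is a twisted group algebra of $\widetilde\Gamma$.

Put $w_i=w_{\sigma_i}$, with $w_0=1$, and put $y_i=v_i\ot w_i$ and $\eta_i=\xi_i\ot w_i^{-1}$. The $y_i$ commute in $S_\q(V)\ot W$, and the $\eta_i$ anticommute. For $1\le i\le n$ they span dual representations $Y$ and $X$ of $\widetilde\Gamma$, and $E\ot W=\widetilde R\ot\Lambda$. With $\rho_{ij}^r=\kappa_{ij}^r\ot w_r^{-1}w_iw_j$, the relations of $\Hqk\ot W$ and the formulas~\eqref{eq:dual} become
\[
y_iy_j-y_jy_i=\sum_{r=0}^ny_r\rho_{ij}^r,\qquad
d\eta_r=\sum_{i<j}\rho_{ij}^r\,\eta_j\eta_i,\qquad
\theta=-\sum_{i<j}\rho^0_{ij}\,\eta_j\eta_i .
\]
Since $E$ is the centralizer of $W$, its invariant elements and derivations are those of $\widetilde R\ot\Lambda$. The two displayed conditions of Definition~\ref{def:refl} become $[\delta(X),X]=0$ and $\delta(\Lambda^{n-1})=0$.

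Let $K$ be the kernel of the action of $\widetilde\Gamma$ on $Y$, and let $R_K\subset\widetilde R$ be its twisted group algebra. If $g$ preserves every color space, then $g\ot w_r^{-1}w_iw_j$ represents an element of $\widetilde\Gamma$ that acts as $g\sigma_r\sigma_i^{-1}\sigma_j^{-1}$. Otherwise it is a combination of elements that move some color space. So the color terms make up exactly the part with coefficients in $R_K$. The same holds for the terms $g\xi_i=(g\ot w_i)\eta_i$.

It remains to remove $K$, which we do by Clifford theory. The semisimple algebra $R_K$ commutes with $X$ and $Y$, and $\widetilde\Gamma$ permutes its primitive central idempotents. Let $e$ run over representatives of the orbits, with stabilizers $\widetilde\Gamma_e$. For $\gamma\in\widetilde\Gamma_e$, multiply $eu_\gamma$ by a unit of the matrix algebra $eR_K$ so that it centralizes $eR_K$. These products span a twisted group algebra $R_e$ of $\widetilde\Gamma_e/K\subset GL(Y)$, and $e\widetilde Re=eR_K\ot R_e$.

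This gives the isomorphisms in (a) and (c). The correspondences are $x\mapsto(ex)_e$ and $d\mapsto(ed)_e$, and they take the part with coefficients in $R_K$ to the parts of rank $0$. The conditions $[d(X),X]=0$, $d(\Lambda^{n-1})=0$, and $[x,X]=0$ are stable under $\widetilde\Gamma$, so they can be tested after multiplication by each $e$. Now (b) follows from Lemma~\ref{lem:normal}.
\end{proof}

\subsection*{The classification}

\begin{thm}\label{thm:main}
Let a finite group $G$ act by graded automorphisms on $S_\q(V)$. There is a homogeneous quadratic map $Q$, from reflection derivations to invariant elements of $E^2$ with no color terms, with the following property. The algebra $\Hqk$ has the PBW property if and only if its pair $(d,\theta)$ is the translate by $f$ of
\[
\big(d_0+\delta,\ \theta_0+c+Q(\delta)\big),
\]
where
\begin{itemize}
\item[(i)] $f\in E^1$ is invariant and has no color terms,
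\item[(ii)] $(d_0,\theta_0)$ is a color differential, and
\item[(iii)] $\delta$ is a reflection derivation, $c$ is a reflection constant, and they satisfy the linear equations~\eqref{eq:linear}.
\end{itemize}
The data $f,d_0,\theta_0,\delta,c$ are uniquely determined by $\kappa$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:PBW}, this is a statement about curved differentials on $E$, and in that form it makes sense over any field. Suppose first that the $q_{ij}$ are roots of unity, in an algebraically closed field of characteristic not dividing $2|G|$. The statement then follows from Proposition~\ref{prop:twist}, Lemma~\ref{lem:normal}, and Theorem~\ref{thm:twisted}. In particular, it holds for \emph{all} $\q$ over $\overline{\mathbb F}_p$ whenever $p\nmid2|G|$.

Now fix $n$ and the abstract group $G$. The scalars $q_{ij}$, the matrices by which $G$ acts, and each of $d,\theta,f,d_0,\theta_0,\delta,c$ have a fixed finite number of coordinates. So does $Q$, if we view it as the restriction of a quadratic map on $(E^2)^n$. Every condition involved, including that a term be a color term, is a Boolean combination of polynomial equations over $\Z$ in these coordinates.

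Thus the assertion that a suitable $Q$ exists for every $\q$ and every action is a first-order sentence in the language of rings. A sentence that holds in $\overline{\mathbb F}_p$ for infinitely many $p$ holds in every algebraically closed field of characteristic $0$, by the Lefschetz principle \cite[Section~2.2]{Marker}.
\end{proof}

We call $(d_0,\theta_0)$ the \emph{color part} of $\Hqk$. It does not depend on the choice of $Q$, since it consists of the color terms of the translate of $(d,\theta)$ by $-f$. Replacing $(\delta,c)$ by $(\lambda\delta,\lambda c)$ for $\lambda\in\K$ gives the first assertion below.

\begin{cor}\label{cor:free}
After translation, every quantum Drinfeld orbifold algebra belongs to a polynomial one-parameter family of such algebras whose fiber at $0$ is the color enveloping algebra of its color part. For every reflection derivation $\delta$ and every reflection constant $c$, the pair $(\delta,c+Q(\delta))$ defines a quantum Drinfeld orbifold algebra.
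\end{cor}

\section{Centers and polynomial identities}\label{sec:PI}

We next show that the color part decides whether the center is large. As in~\cite{EG}, the obstruction to lifting central elements is a Poisson-type bracket, which is then controlled by its degree. The new point is that the linear terms $z_s$ contribute nothing to this bracket at second order.

\begin{thm}\label{thm:PI}
For a quantum Drinfeld orbifold algebra $\Hqk$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Hqk$ satisfies a polynomial identity;
\item[(ii)] $\Hqk$ is a finite module over its center;
\item[(iii)] all $q_{ij}$ are roots of unity, and $d_0=0$ and $\theta_0=0$.
\end{itemize}
When they hold, $\gr Z(\Hqk)=Z(S_\q(V)\rtimes G)$.
\end{thm}

\begin{proof}
Multilinear identities pass to the associated graded algebra, and a quantum plane is PI only at a root of unity. So we may assume that all $q_{ij}$ are roots of unity. After a translation and an application of Proposition~\ref{prop:twist}, it suffices to treat an algebra $\cH$ with relations~\eqref{eq:rel}. Write $\cH_m$ for its filtration, and put $S=S(Y)$. The algebra $B=\gr\cH=S\ot R$ is prime, with center $Z=S^\Gamma$, because $\Gamma$ acts faithfully.

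An \emph{$\ell$-lift} of $\phi\in Z_m$ is an element $\Phi\in\cH_m$ with symbol $\phi$ that commutes with $R$ and satisfies $[\Phi,Y]\subset\cH_{m+1-\ell}$. Write $\widetilde\psi\in\cH$ for the symmetrization of $\psi\in S$. Then $\widetilde\phi$ is a $1$-lift of $\phi$.

\subsubsection*{The obstruction bivector}
Suppose that every homogeneous element of $Z$ has an $\ell$-lift. For such a lift, $[\Phi,-]$ induces a derivation $D$ of $B$ of degree $m-\ell$ that kills $R$. Write $D(y)=\sum D_\gamma(y)u_\gamma$ for $y\in Y$, and let $\partial_\Phi$ be the derivation of $S$ extending $D_1$.

Computing $[\Phi,\Phi']$ in two ways gives $\partial_\Phi(\phi')=-\partial_{\Phi'}(\phi)$. So $\pi_\ell(\phi,\phi')=\partial_\Phi(\phi')$ defines a skew biderivation of degree $-\ell$ on $Z$, independent of the lifts. It extends uniquely to a rational bivector field on $X$, and $\pi_\ell(\phi,-)=\partial_\Phi$ is regular for every $\phi\in Z$.

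Outside a subset of codimension two, the stabilizer of a point of $X$ fixes a hyperplane. At such a point there are local coordinates all but one of which lie in $Z$, so $\pi_\ell$ is regular there by skew-symmetry. Hence $\pi_\ell$ is polynomial. Its coefficients have degree $2-\ell$, and therefore $\pi_\ell=0$ for $\ell\ge3$.

If $\pi_\ell=0$, then every homogeneous $\phi\in Z$ has an $(\ell+1)$-lift. Indeed, $D_1=0$, and for $\gamma\ne1$ we have
\[
D_\gamma(x)(\gamma y-y)=D_\gamma(y)(\gamma x-x)\qquad(x,y\in Y).
\]
An eigenvector $x$ with $\gamma x\ne x$ divides $D_\gamma(x)$. This follows from the display when $\gamma$ has rank at least two, and from the $\gamma$-equivariance of $D_\gamma$ when it has rank one. So $D_\gamma(y)=b_\gamma(\gamma y-y)$ for a unique $b_\gamma\in S$. The element $b=\sum_{\gamma\neq1} b_\gamma u_\gamma\in B_{m-\ell}$ commutes with $R$ by uniqueness, and $D=[b,-]$. Subtracting $\sum\widetilde b_\gamma u_\gamma$ from $\Phi$ gives an $(\ell+1)$-lift.

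\subsubsection*{The first two obstructions}
Expanding $[\widetilde\phi,y]$ shows that $\pi_1(x,y)=[x,y]_0$. Assume that this is zero. We claim that $\pi_2=\varpi$.

A $2$-lift has the form $\Phi=\widetilde\phi+\sum_\gamma\widetilde\psi_\gamma u_\gamma+\Psi$, where $\psi_\gamma\in S_{m-1}$ is fixed by $\gamma$ and $\Psi\in\cH_{m-2}$. Using~\eqref{eq:rel}, expand $[\Phi,y]$ in the basis of symmetrized monomials times the $u_\gamma$. The coefficient of $u_s$ in degree $m$, which vanishes, depends only on $\phi$, $\psi_s$, and $\omega_s\ot z_s$.

The coefficient of $u_1$ in degree $m-1$ receives nothing from $\Psi$. It is $\varpi(\phi,y)$ plus one contribution $T_s$ for each set $\{s,s^{-1}\}$ of symplectic reflections. This contribution arises from using the terms $z_su_s$ and $z_{s^{-1}}u_{s^{-1}}$ once each in $[\widetilde\phi,y]$, or from using $z_{s^{\pm1}}u_{s^{\pm1}}$ once in $[\widetilde\psi_{s^{\mp1}}u_{s^{\mp1}},y]$.

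So $T_s$ can be computed in the algebra $\cH^s$ for the group $\langle s\rangle$ whose relations retain only the terms $z_{s'}u_{s'}$ with $s'\in\{s,s^{-1}\}$. This algebra is an iterated Ore extension, so it has the PBW property. In it, $\widetilde\phi+\sum_{s'\in\{s,s^{-1}\}}\widetilde\psi_{s'}u_{s'}$ is a $2$-lift of $\phi$. Since the obstruction does not depend on the lift, $T_s=0$ will follow if all homogeneous $s$-invariants have central lifts in $\cH^s$.

This is the cyclic case of~\cite{CBH}, and can be seen directly. The subspace $Y^s$ is central. Let $x,y$ be eigenvectors of $s$ with eigenvalues $t,t^{-1}$, where $t\ne1$ has order $M$. Then $xy-yx=C_++C_-$, with $C_\pm x=t^{\pm1}xC_\pm$ and $C_\pm y=t^{\mp1}yC_\pm$. It follows that
\[
x^M,\qquad y^M,\qquad xy-\frac{C_+}{1-t}-\frac{C_-}{1-t^{-1}}
\]
are central. Their symbols, together with $Y^s$, generate $S^{\langle s\rangle}$. This proves the claim.

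\subsubsection*{Conclusion}
If the color part is zero, then all $\pi_\ell$ vanish. An $(m+2)$-lift of $\phi\in Z_m$ is central, so $\gr Z(\cH)=Z$. Hence $\cH$ is finite over its center, and in particular it is PI.

If the color part is not zero, then $\pi_\ell\ne0$ for $\ell=1$ or $\ell=2$. The symbol $\phi$ of any central element satisfies $\pi_\ell(\phi,-)=0$, so $\gr Z(\cH)$ has transcendence degree less than $n$. The exponents of its leading monomials then span a lattice of rank less than $n$, and thus $\dim(Z(\cH)\cap\cH_m)=O(m^{n-1})$. So $Z(\cH)$ has transcendence degree less than $n$. But $\cH$ is prime and finitely generated, of Gelfand--Kirillov dimension $n$. If it were PI, its center would have transcendence degree $n$ \cite[Chapter~10]{KL}.
\end{proof}

\section{Simple brackets}\label{sec:simple}

In this section $G$ is trivial. By Theorem~\ref{thm:main}, the linear parts of the PBW deformations of $S_\q(V)$ are, up to translation, the sums $d_0+\delta$ with $d_0^2=0$ and $[d_0,\delta]=0$. We call $V$ with the corresponding bracket $[v_i,v_j]=\sum_{r\ge1}\kappa^r_{ij}v_r$ a \emph{$\q$-Lie algebra}. It is a color Lie algebra when $\delta=0$.

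An \emph{ideal} is a subspace $I$ spanned by homogeneous vectors with $[I,V]\subset I$. We call $V$ \emph{simple} if its bracket is nonzero and its only ideals are $0$ and $V$. We write $(i,j\to m)$ for a nonzero term $v_m$ of $[v_i,v_j]$, and call $i,j$ its \emph{inputs} and $m$ its \emph{output}.

\begin{thm}\label{thm:simple}
In a suitable homogeneous basis, the simple $\q$-Lie algebras with $\delta\neq0$ are exactly the following.
\begin{itemize}
\item[(A)] The basis is $x,y,z$, with $q_{xy}\ne1$ and $q_{xz}=q_{yz}=1$, and
\[
[z,x]=x,\qquad[z,y]=-y,\qquad[x,y]=z .
\]
\item[(B)] The basis is indexed by $\Z/n\Z$, where $n\ge3$ and $6\nmid n$. The terms are $(i-1,i+1\to i)$, each with coefficient $1$. The scalars $q_{i,i+1},\dots,q_{i,i+n-1}$ are the first $n-1$ entries of the sequence of period six
\[
a,\ \ b,\ \ b/a,\ \ 1/a,\ \ 1/b,\ \ a/b,\ \dots
\]
Here $a\ne b$, we have $a\ne-1$ if $n=4$, and one relation holds:
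\[
\begin{array}{c|ccccc}
n\bmod6&1&2&3&4&5\\ \hline
\text{relation}&b=a^2&a=1&ab=1&b=1&a=b^2
\end{array}
\]
\item[(C)] The basis is indexed by a subset of $\Z/5\Z$ of size $4$ or $5$, and $q_{ij}=\zeta^{(j-i)^3}$ for a primitive fifth root of unity $\zeta$. Every term has the form $(i,j\to\frac{i+j}2)$. The coefficients are arbitrary, provided that the graph with arrows from inputs to outputs is strongly connected.
\end{itemize}
\end{thm}

The three-dimensional cases appear in the list of~\cite{Bavula}. Families (B) and (C) overlap in dimension $5$.

\subsection*{Twists}
Let $[\ ,\ ]_0$ be the color Lie bracket given by $d_0$, and let $\ad$ refer to this bracket. Let $\Sigma\subset A$ be the set of twists of the terms of $\delta$. By Example~\ref{ex:diag}, each $s\in\Sigma$ moves just two basis vectors $v_i,v_j$. They span a plane $P_s$, and each color space lies in $P_s$ or in $V^s$. The terms of $[v_i,v_j]$ with twist $s$ add up to a nonzero homogeneous vector $z_s\in V^s$.

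Write $s(v)$ for the eigenvalue of $s$ on a homogeneous vector $v$. Each $s$ is an automorphism of $[\ ,\ ]_0$, so $\ad V^s$ preserves both $P_s$ and $V^s$. The terms of twist $s$ in $[d_0,\delta]=0$, evaluated on $v_i,v_j,v$, give
\begin{equation}\label{eq:semi}
[v,z_s]_0=\tr(\ad v|_{P_s})\,z_s\qquad\text{for homogeneous }v\in V^s .
\end{equation}
(The trace vanishes unless $v$ has color $1\in A$, so no quantum scalars appear.) The identity $\epsilon(s,s')\epsilon(s',s)=1$ reads
\begin{equation}\label{eq:recip}
\det(s|_{P_{s'}})\,\det(s'|_{P_s})=s(z_{s'})\,s'(z_s)\qquad\text{for }s,s'\in\Sigma .
\end{equation}
In the next four lemmas, $V$ is simple and $\Sigma\ne\emptyset$.

\begin{lemma}\label{lem:A}
If $[z_s,P_s]_0\ne0$ for some $s$, then $V$ is of type {\rm(A)}.
\end{lemma}

\begin{proof}
Write $z=z_s$, and let $x,y$ be the basis vectors in $P_s$. If $y$ occurred in $[z,x]_0$, then $\sigma_z\sigma_x=\sigma_y$, and $s=\sigma_z\sigma_x^{-1}\sigma_y^{-1}=\sigma_x^{-2}$ would fix $x$. By symmetry, $\ad z$ is diagonal on $P_s$. As it is nonzero, $\sigma_z=1$. By~\eqref{eq:semi} with $v=z$, its eigenvalues there are $\lambda$ and $-\lambda$, with $\lambda\ne0$. Also by~\eqref{eq:semi}, $(\ad z)^2=0$ on $V^s$.

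Let $s'\in\Sigma$. It fixes $z$. If $P_{s'}\cap P_s$ were a line, say $\K x$, then $\ad z$ would have trace $\lambda$ on $P_{s'}$. Then $[z,z_{s'}]_0=\lambda z_{s'}$, forcing $z_{s'}\in\K x\subset P_{s'}$, which is absurd. So $P_{s'}=P_s$ or $P_{s'}\subset V^s$. In the second case $z_{s'}\in V^s$ by~\eqref{eq:recip}, and $[P_s,z_{s'}]_0\subset P_s\cap\K z_{s'}=0$.

It follows that $\{v\in V^s:[v,P_s]_0=0\}$ is a proper ideal, so it is zero. For homogeneous $v\in V^s$, we have $[\ad v,\ad z]=\tr(\ad v)\ad z$ on $P_s$. The left side has zero diagonal and the right side is diagonal, so both vanish. Thus $\ad v$ is a multiple of $\ad z$ on $P_s$, and $V^s=\K z$. Rescaling gives (A).
\end{proof}

\begin{lemma}\label{lem:lines}
If $[z_s,P_s]_0=0$ for all $s$, then the $z_s$ span $V$, the bracket $[\ ,\ ]_0$ is zero, and every color space is a line.
\end{lemma}

\begin{proof}
By~\eqref{eq:semi}, $[V,z_s]_0\subset\K z_s$. So the $z_s$ span an ideal, which must be $V$, and they commute under $[\ ,\ ]_0$. Each $z_s$ lies in some $P_{s'}$, as otherwise it would span a proper ideal. So each color space lies in some $P_{s'}$.

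Suppose that a color space is a plane $P_s$. Then $s=-1$ on it, and no other element of $\Sigma$ moves it. It contains $z_{s'}$ and $z_{s''}$ for some $s'\ne s''$. By~\eqref{eq:recip}, $s'(z_s)=s''(z_s)=-1$. Since two elements of $\Sigma$ move $z_s$, its color space is a line. Hence $P_{s'}$ is a sum of two one-dimensional color spaces $\K z_s\oplus\K z_r$, for some $r\in\Sigma$ other than $s$, and $s'=-1$ on this plane.

Now $r$ fixes $z_r$ and $z_{s'}$, so~\eqref{eq:recip} gives $r(z_s)\det(s'|_{P_r})=-1$. If $z_s\notin P_r$, both factors are $1$. If $z_s\in P_r$, the second factor is $-1$ and the first is not $1$. Either way we have a contradiction.
\end{proof}

\subsection*{Cycles}
We now assume the conclusions of Lemma~\ref{lem:lines}. Every term involves three distinct indices, and every index is an output. We use three rules.
\begin{itemize}
\item[(R1)] If $(i,j\to m)$ and $(k,l\to i)$ are terms, then $\{k,l\}$ meets $\{j,m\}$.
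\item[(R2)] There are no terms $(k,i\to j)$, $(j,l\to i)$, $(i,j\to k)$ with $i,j,k,l$ distinct.
\item[(R3)] A nonempty set of indices that contains the inputs of every term whose output it contains is the set of all indices.
\end{itemize}
If (R1) failed, then~\eqref{eq:recip} would say that the twist of the first term fixes $v_i$. For (R2), call the three twists $s_1,s_2,s_3$, and put $t=s_1(i)$ and $t'=s_3(j)$. The three instances of~\eqref{eq:recip} give $s_2(j)=t^{-1}$, $t=t'^2$, and $t^2=t'^2$, so $t=1$, which is impossible. Rule (R3) holds because the remaining basis vectors span an ideal.

An \emph{exceptional configuration} consists of four distinct indices, labeled $0,1,2,3$, and terms
\begin{equation}\label{eq:exc}
(0,2\to1),\qquad(1,3\to2),\qquad(2,3\to0).
\end{equation}

\begin{lemma}\label{lem:cycle}
If there is no exceptional configuration, then the indices can be identified with $\Z/n\Z$ so that the terms are exactly the $(m-1,m+1\to m)$.
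\end{lemma}

\begin{proof}
For each $m$, choose a term with output $m$, and let $\In(m)$ be its set of inputs. Let $C$ be a minimal nonempty set with $\In(m)\subset C$ for all $m\in C$. By minimality, each element of $C$ lies in $\In(f)$ for some $f\in C$.

Suppose that $m\in C$ and $\In(m)=\{p,j\}$ with $m\notin\In(p)$. By (R1), $\In(p)=\{j,l\}$ with $l\ne m$, and $\In(j)$ meets both $\{p,m\}$ and $\{p,l\}$. If $\In(j)=\{m,l\}$, then $p,m,j,l$ form an exceptional configuration. So
\begin{equation}\label{eq:step}
p\in\In(j).
\end{equation}
By (R2), $\In(j)\ne\{p,m\}$, so $m$ lies in neither $\In(p)$ nor $\In(j)$. Choose $f\in C$ with $\In(f)=\{m,j'\}$. Then $f\notin\In(m)$, and so $j'\in\{p,j\}$ by (R1). Applying~\eqref{eq:step} to $(f,m,j')$ in place of $(m,p,j)$ gives $m\in\In(j')$, a contradiction.

Thus the relation $p\in\In(m)$ is symmetric on $C$. By minimality, $C$ is a cycle $\Z/N\Z$ with $N\ge3$ and $\In(m)=\{m\pm1\}$.

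Let $(i,j\to m)$ be a term with $m\in C$ and $\{i,j\}\ne\{m\pm1\}$. By (R1), $\{i,j\}$ meets both $\{m+1,m+2\}$ and $\{m-1,m-2\}$. If $N=3$, exactly one input lies in $C$, and this violates (R2). If $N\ge4$, we may assume by symmetry that $i=m+2$. Then $j\in\{m+1,m+3\}$ by (R1). The first choice violates (R2), and the second gives an exceptional configuration. So there is no such term, and (R3) finishes the proof.
\end{proof}

\subsection*{Fifth roots of unity}
Since the twist of a term $(i,j\to m)$ moves only $v_i$ and $v_j$,
\begin{equation}\label{eq:q}
q_{il}\,q_{jl}=q_{ml}\quad\text{for }l\ne i,j,\qquad\text{and}\qquad q_{ij}\ne q_{mj}.
\end{equation}
For $x\in\Z/5\Z$, put $\bar x=x^3$, which is $1/x$ when $x\ne0$. A direct check shows that the scalars $q_{ij}=\zeta^{\overline{j-i}}$ satisfy~\eqref{eq:q} whenever $i\ne j$ and $m=(i+j)/2$. Conversely, the case $l=m$ of~\eqref{eq:q} forces $m=(i+j)/2$ for these scalars.

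\begin{lemma}\label{lem:five}
If there is an exceptional configuration, then $V$ is of type {\rm(C)}.
\end{lemma}

\begin{proof}
Let $D_0=\{0,1,2,3\}$ and $\zeta=q_{01}$. Equation~\eqref{eq:q} for the terms~\eqref{eq:exc} gives
\[
q_{12}=q_{23}=\zeta,\qquad q_{02}=q_{13}=\zeta q_{03},\qquad q_{02}q_{03}=1,\qquad q_{13}=\zeta^{-2}.
\]
So $\zeta^5=1$ and $q_{ij}=\zeta^{\overline{j-i}}$ on $D_0$. Also $\zeta\ne1$, by the inequality in~\eqref{eq:q}. For an index $e\notin D_0$, the same terms give $(q_{0e},q_{1e},q_{2e},q_{3e})=(\mu,\mu^3,\mu^2,\mu^{-1})$ for some scalar $\mu$.

Let $D\supset D_0$ be a set of indices, labeled by distinct elements of $\Z/5\Z$, on which $q_{ij}=\zeta^{\overline{j-i}}$. We claim that a term $(i,e\to m)$ with $i,m\in D$ and $e\notin D$ satisfies
\begin{equation}\label{eq:four}
2m-i=4\qquad\text{and}\qquad q_{le}=\zeta^{\overline{4-l}}\ \text{ for }l\in D_0 .
\end{equation}
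Indeed, $q_{le}=q_{lm}/q_{li}$ for $l\in D_0\setminus\{i\}$. Taking $l=0$ or $l=3$ shows that $\mu=\zeta^{-k}$ for some $k$, and then $q_{le}=\zeta^{k\,\overline{4-l}}$ on $D_0$. Put $j=2m-i$. For $l\in D_0\setminus\{i,j\}$ we also have $q_{lm}/q_{li}=\zeta^{\overline{j-l}}$. Hence $k(j-l)=4-l$ for at least two values of $l$. So $k=1$ and $j=4$, as claimed.

By (R1), a term with output in $D_0$ has an input in $D_0$. If it always has both inputs there, we are done by (R3). Otherwise, take a term $(i,e\to m)$ as in the claim, give $e$ the label $4$, and let $D=\Z/5\Z$. By~\eqref{eq:four}, the formula for $q_{ij}$ holds on $D$.

Again by (R1), a term with output in $D$ has an input in $D$. The first equation in~\eqref{eq:four} then shows that a term $(i',j'\to4)$ has both inputs in $D_0$. Fix such a term. Suppose that some term with output in $D$ has an input $e'\notin D$. Then $q_{le'}=q_{l4}$ for $l\in D_0$. Equation~\eqref{eq:q} for $(i',j'\to4)$ gives $q_{4e'}=q_{i'4}q_{j'4}=1$, while for $(i,4\to m)$ it gives $q_{4e'}=q_{m4}/q_{i4}\ne1$. So there is no such $e'$, and (R3) applies to $D$.

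In either case all terms have the form $(i,j\to\frac{i+j}2)$, and simplicity forces the graph to be strongly connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By the four lemmas, it remains to find the scalars for a cycle and to check the converse.

Consider~\eqref{eq:q} for the terms $(m-1,m+1\to m)$. Taking $l=m$ shows that $a=q_{i,i+1}$ does not depend on $i$. If $n=3$, this is the only equation, and $b=q_{i,i+2}=1/a$. If $n\ge4$, the cases $l=m\pm2$ give $q_{i,i+2}=a\,q_{i,i+3}=q_{i+1,i+3}$, so $b=q_{i,i+2}$ is also independent of $i$.

The remaining equations say that $\phi(k)=q_{i,i+k}$ satisfies $\phi(k-1)\phi(k+1)=\phi(k)$ for $2\le k\le n-2$. This gives the periodic sequence. The inequality in~\eqref{eq:q} says that $a\ne b$. Finally, we need $\phi(n-k)=\phi(k)^{-1}$. Both sides obey the recursion, so it is enough to impose this for $k=1,2$. The result is the table in (B) when $6\nmid n$, and it forces $a=b$ when $6\mid n$.

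Rescaling each $v_i$ by $\lambda_i$ multiplies the coefficient of the $i$-th term by $\lambda_{i-1}\lambda_{i+1}/\lambda_i$. The matrix of exponents is circulant, with eigenvalues $\rho+\rho^{-1}-1$ for $\rho^n=1$. These are nonzero when $6\nmid n$, so all coefficients can be made equal to $1$.

Conversely, (A) is a $\q$-Lie algebra because $\ad z$ has trace zero on $\K x\oplus\K y$. Types (B) and (C) are $\q$-Lie algebras by Example~\ref{ex:diag} and Corollary~\ref{cor:free}. The color spaces are lines in (A) and (C). In (B), two twists move $v_i$, one together with $v_{i-2}$ and one together with $v_{i+2}$. So $v_i$ shares its color with another basis vector only if $n=4$ and $a=-1$. In that case $v_0$ and $v_2$ do have the same color, and $V$ is not simple by Lemma~\ref{lem:lines}. When the color spaces are lines, ideals are spanned by basis vectors, and simplicity is equivalent to strong connectedness of the graph from inputs to outputs. This holds in all three cases.
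\end{proof}

\begin{ex}
For type (B) with $n\ge7$, we have $\delta\xi_i=\xi_{i+1}\xi_{i-1}$. A direct computation gives
\[
\delta^2\xi_i=\xi_{i+2}\xi_i\xi_{i-1}-\xi_{i+1}\xi_i\xi_{i-2}=[\theta,\xi_i],
\qquad\text{where }\theta=\frac1{b-a}\sum_j\xi_{j+3}\xi_j .
\]
No term of $\theta$ is central, so none is a color term, and $\theta-Q(\delta)$ is a reflection constant. By Corollary~\ref{cor:free}, the relations
\[
v_iv_{i+2}-b\,v_{i+2}v_i=v_{i+1},\qquad
v_iv_{i+3}-\frac ba\,v_{i+3}v_i=\frac1{a-b},
\]
together with $v_iv_j=q_{ij}v_jv_i$ for all other pairs, define a PBW deformation of $S_\q(V)$. By Theorem~\ref{thm:PI}, it is finite over its center exactly when $a$ and $b$ are roots of unity. The case $n=7$ is the example in the introduction.
\end{ex}

\end{document}
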